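\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Solve}{\texttt{Solve}}
\newcommand{\Trim}{\texttt{Trim}}

\title{A Simpler Subexponential Algorithm for Envy-Free Division\\ of Three Item Types via Fictitious Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the envy-free division of $m$ indivisible items of three types among $n$ agents with additive valuations of arbitrary signs, where some agents have prescribed bundles.
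Dementiev, Pribytkov and Sagunov gave an algorithm for this problem with running time $(nm)^{\Oh(\sqrt n)}$.
We give a short proof of their theorem.
Our algorithm guesses a few bundles and a few fictitious agents, deletes the choices that conflict with the guess, and recurses on connected components.
Geometry appears only in the analysis, which consists of one polytope, Miller's cycle separator theorem and one linear identity.
The same proof allows zero valuations and replaces $n$ in the exponent by the number of distinct valuations.
\end{abstract}

\section{Introduction}

An allocation is \emph{envy-free} (EF) if no agent values another agent's bundle above its own.
With indivisible items there may be no such allocation, and deciding whether there is one is NP-hard even for two agents, by a reduction from \textsc{Partition}.
One way to restrict the problem is to let the items come in a small number of types.

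For two types of chores, Aziz, Lindsay, Ritossa and Suzuki~\cite{ALRS} solve the problem by dynamic programming in time polynomial in the numbers $n$ of agents and $m$ of items.
For three types, the main theorem of Dementiev, Pribytkov and Sagunov~\cite{DPS} gives the running time $(nm)^{\Oh(\sqrt n)}$.
It covers goods, chores and mixed instances, and it allows some bundles to be fixed in the input.

Their proof, the only one we know of, represents an EF allocation by a polyhedron whose faces are the agents.
The algorithm encodes a separating cycle on this polyhedron by quadruples of planes and tests the encoding geometrically.
It then uses the spherical image of the polyhedron to turn the cycle into a curve on the unit sphere, and locates the agents relative to that curve.
The analysis has to show that the curve is simple, that it does not depend on the unknown part of the solution, and that it is balanced.
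A further argument about adjacent faces and degenerate polyhedra is used to merge the two sides.

\paragraph{Our contribution.}
We prove the theorem of~\cite{DPS} in full (Theorem~\ref{thm:algorithm}) without these steps.
We keep their plan of recursing along a cycle separator, but draw the cycle directly in the space of valuations and put \emph{guards} on it.
A guard is a fictitious agent: it has a valuation and a bundle, but consumes no items.
This simplifies the proof in three ways.
\begin{itemize}
\item Merging takes one identity. If there is no envy to or from the guards, then the no-envy inequality between agents on opposite sides of the cycle is a sum of four inequalities that already hold.
\item The algorithm builds no polyhedron and no curve. It tries every small set of guards and finds the subproblems as connected components of a conflict graph.
\item No general position is needed. The polytope in our analysis is always bounded and three-dimensional, even when all bundles are coplanar or equal.
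\end{itemize}
We add one short step, a parity argument that lets us treat agents with proportional valuations as a single class.
It ensures that a short cycle is cheap to guess even if many agents lie on it.
It also improves the bound to $(nm)^{\Oh(\sqrt d)}$, where $d\le n$ is the number of classes.
Apart from textbook facts, the only result we use without proof is Miller's theorem~\cite{Miller}, on which~\cite{DPS} also relies.

\paragraph{Related work.}
Searching over the separators of an unknown geometric solution goes back at least to Hwang, Chang and Lee~\cite{HCL}.
Our recursion follows the pattern of Marx and Pilipczuk~\cite{MP}, who guess a cycle separator of the Voronoi diagram of a solution, delete the objects that contradict the guess, and solve the resulting independent pieces.
The parity argument in Lemma~\ref{lem:eight} is that of Eisenbrand and Shmonin~\cite{ES}; see also the exposition by Goemans and Rothvoss~\cite{GR}.
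Adding up constraints along a segment between two valuations is a standard way to pass from local to global incentive compatibility in mechanism design; see Carroll~\cite{Carroll}.
Our merging identity is an instance of that idea.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the problem and groups the agents into classes.
Section~\ref{sec:algorithm} states a structural result (Theorem~\ref{thm:structure}) and derives the algorithm from it.
Sections~\ref{sec:triangulate}, \ref{sec:divide} and~\ref{sec:merge} prove the structural result.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Agents and items.}
There are $m_t$ items of type $t\in\{1,2,3\}$.
Put $\mathbf m=(m_1,m_2,m_3)$ and $m=m_1+m_2+m_3$.
A \emph{bundle} is an element of
\[
\B=\{x\in\Z^3: 0\le x\le \mathbf m\}.
\]
Agent $i\in[n]$ has a \emph{valuation} $v_i\in\R^3$ and gets utility $\ip{v_i}{x}$ from the bundle $x$.
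We exclude trivial inputs by assuming $n\ge2$ and $m\ge1$.
Running times count arithmetic operations and comparisons; for rational valuations, the bit complexity is larger by a factor polynomial in the input length.

\paragraph{Allocations and envy.}
Two valuation--bundle pairs $(u,x)$ and $(v,y)$ are \emph{compatible} if neither envies the other:
\[
\ip{u}{x-y}\ge0\qquad\text{and}\qquad\ip{v}{y-x}\ge0.
\]
Multiplying a valuation by a positive number does not affect compatibility.
Two families of pairs are compatible if each pair of the first is compatible with each pair of the second.

An \emph{allocation} for a set of agents gives each of them a bundle $x_i$, and its \emph{total} is $\sum_i x_i$.
We regard an allocation as the family of pairs $(v_i,x_i)$.
It is EF if every two of these pairs are compatible.

\paragraph{Fixed agents.}
The input includes an allocation $X_F$ for a possibly empty set $F$ of \emph{fixed} agents.
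The other agents are \emph{free}.
A \emph{solution} is an EF allocation for all $n$ agents that has total $\mathbf m$ and extends $X_F$, that is, coincides with $X_F$ on $F$.

\paragraph{Classes and options.}
Two free agents are in the same \emph{class} if their valuations are positive multiples of each other.
In particular, the free agents with zero valuation, if there are any, form one class.

An \emph{option} for a class is an EF allocation for its agents that uses at most eight distinct bundles and hands them out in lexicographically nondecreasing order of bundles as the agent index increases.
An option is determined by its bundles and their multiplicities.
Hence a class has at most $((n+1)|\B|)^8$ options, and they can be listed in time $(nm)^{\Oh(1)}$.
A \emph{selection} for a set of classes is an allocation made of one option for each of these classes.

\begin{lemma}\label{lem:eight}
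If there is a solution, then there is one that gives every class an option.
\end{lemma}

\begin{proof}
Take a solution that minimizes $\sum_i\|x_i\|_2^2$, and suppose that some class uses more than eight distinct bundles.
Then two of its agents $i,j$ have distinct bundles that are congruent modulo $2$ in all three coordinates.
Give both agents the bundle $z=(x_i+x_j)/2$.
This preserves the total and the fixed bundles.
The agents $i,j$ did not envy each other and are in the same class, so both are indifferent between $x_i$, $x_j$ and $z$.
Thus no agent's utility changes.
No agent envies $z$, because it is the average of two bundles that no agent envied.
So we have a solution whose sum of squares is smaller by $\|x_i-x_j\|_2^2/2$, a contradiction.

Finally, sort the bundles within each class.
This changes no agent's utility, so the result is still a solution.
\end{proof}

\paragraph{Guards.}
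Let $W$ consist of $v_1,\dots,v_n$ and of the solutions $w$ of all systems
\[
\ip{w}{a_1}=\ip{w}{a_2}=\ip{w}{a_3}=1
\]
with linearly independent $a_1,a_2,a_3\in\{-m-1,\dots,m+1\}^3$.
A \emph{guard} is a pair $(w,z)\in W\times\B$.
Since $|W|\le n+(2m+3)^9$, all guards can be listed in time $(nm)^{\Oh(1)}$.

\section{Algorithm}\label{sec:algorithm}

The algorithm rests on the following statement, whose proof we postpone.
It asserts only that certain sets exist, and the algorithm will not need to compute $L$ or $R$.

\begin{theorem}\label{thm:structure}
Let $X$ be an EF selection for a set $A$ of $p\ge2$ classes.
There are a partition of $A$ into possibly empty sets $L,S,R$ and a set $G$ of guards such that:
\begin{enumerate}
\item\label{it:compatible} $X$ is compatible with $G$;
\item\label{it:size} $|S|,|G|\le56\sqrt p$;
\item\label{it:balance} $|L|,|R|\le 2p/3$;
\item\label{it:merge} whenever an option for a class in $L$ and an option for a class in $R$ are both compatible with $G$, they are compatible with each other.
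\end{enumerate}
\end{theorem}

\subsection{Description of \Solve}

\paragraph{High-level idea.}
Each class carries a list of the options still allowed for it.
We guess $S$, the options chosen for $S$, and $G$, and delete from the other lists every option that is incompatible with the guess.
For the right guess, the remaining classes fall into small groups between which envy is impossible.
The groups then interact only through the numbers of items they use.
It is therefore enough to keep, for each group, one EF selection for each achievable total.

\paragraph{Detailed description.}
Algorithm~\ref{alg:solve} receives a nonempty set $A$ of classes and a list $D_c$ of options for each $c\in A$.
A selection is \emph{from $D$} if it takes each of its options from the corresponding list.
Given a set of selections, the routine \Trim{} discards those whose total is not in $\B$ and keeps one selection for each remaining total.

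\begin{algorithm}[ht]
\caption{$\Solve(A,D)$: one EF selection for $A$ from $D$ for each achievable total in $\B$.}
\label{alg:solve}
\begin{algorithmic}[1]
\If{$A$ consists of one class $c$}
  \State \Return $\Trim(D_c)$
\EndIf
\State $p\gets|A|$;\quad $\mathcal T\gets\emptyset$
\ForAll{$S\subseteq A$ and sets $G$ of guards with $|S|,|G|\le56\sqrt p$}
  \ForAll{EF selections $X_S$ for $S$ from $D$}
    \State $D'_c\gets\{Y\in D_c: Y\text{ is compatible with }X_S\text{ and with }G\}$ for each $c\in A\setminus S$
    \State $H\gets$ the conflict graph of $D'$
    \If{every connected component of $H$ has at most $2p/3$ vertices}
      \State $\mathcal U\gets\{X_S\}$
      \ForAll{connected components $C$ of $H$}
        \State $\mathcal V\gets\Solve(C,D')$
        \State $\mathcal U\gets\Trim(\{Y\cup Z: Y\in\mathcal U,\ Z\in\mathcal V\})$
      \EndFor
      \State $\mathcal T\gets\Trim(\mathcal T\cup\mathcal U)$
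    \EndIf
  \EndFor
\EndFor
\State \Return $\mathcal T$
\end{algorithmic}
\end{algorithm}

The \emph{conflict graph} of $D'$ has vertex set $A\setminus S$.
Distinct classes $c,c'$ are adjacent in it if some option in $D'_c$ is incompatible with some option in $D'_{c'}$.

\subsection{Correctness and running time analysis}

\begin{lemma}\label{lem:correct}
Every member of $\Solve(A,D)$ is an EF selection for $A$ from $D$.
Conversely, if such a selection has total $\mathbf k\in\B$, then some member of $\Solve(A,D)$ has total $\mathbf k$.
\end{lemma}

\begin{proof}
We use induction on $p=|A|$.
The case $p=1$ holds because options are EF.
Let $p\ge2$.

A returned selection is the union of $X_S$ and one selection from $D'$ for each component of $H$.
The latter are EF by induction, and they are compatible with $X_S$ by the definition of $D'$.
They are compatible with each other because no edge joins different components.
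So the union is EF.

Conversely, let $X$ be an EF selection for $A$ from $D$ with total $\mathbf k\in\B$.
Take $L,S,R,G$ from Theorem~\ref{thm:structure}.
By property~\ref{it:size}, the algorithm tries $S$ and $G$ together with $X_S=X|_S$.
By property~\ref{it:merge}, the resulting graph $H$ has no edge between $L$ and $R$.
By property~\ref{it:balance}, its components therefore pass the size test.
By property~\ref{it:compatible} and the envy-freeness of $X$, the options that $X$ uses outside $S$ all remain in $D'$.
So for each component $C$, the recursive call returns a selection with the same total as $X|_C$.
After each step of the innermost loop, $\mathcal U$ then contains a selection whose total equals that of $X$ on $S$ and the components processed so far; this total is at most $\mathbf k$, so \Trim{} retains it.
At the end, $\mathcal U$ contains a selection with total $\mathbf k$, and from then on so does $\mathcal T$.
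\end{proof}

\paragraph{Running time analysis.}
Let $T(p)$ be the maximum running time on at most $p$ classes, so that $T(1)=(nm)^{\Oh(1)}$.
There are $(nm)^{\Oh(1)}$ options and guards, and hence $(nm)^{\Oh(\sqrt p)}$ guesses $(S,G,X_S)$.
Each guess costs $(nm)^{\Oh(1)}$ time and at most $p\le n$ recursive calls.
Thus, for an absolute constant $a$ and all $p\ge2$,
\[
T(p)\le (nm)^{a\sqrt p}\cdot T(\lfloor 2p/3\rfloor).
\]
Since $\sum_{j\ge0}(2/3)^{j/2}<6$, this gives $T(p)\le(nm)^{6a\sqrt p}\,T(1)=(nm)^{\Oh(\sqrt p)}$.

\paragraph{Summing up.}
If there are no free agents, we test directly whether $X_F$ is a solution.
If $X_F$ is not EF, there is no solution.
Otherwise, let $A$ be the set of all classes, let $D_c$ list the options for $c$ that are compatible with $X_F$, and run $\Solve(A,D)$.
If the output contains a selection with total $\mathbf m-\sum_{i\in F}x_i$, its union with $X_F$ is a solution.
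If it does not, then by Lemmas~\ref{lem:eight} and~\ref{lem:correct} no solution exists.
We obtain the main theorem.

\begin{theorem}\label{thm:algorithm}
For $n$ agents with arbitrary additive valuations over $m$ items of three types, and any prescribed bundles for a subset of the agents, one can find an EF allocation of all items that respects the prescribed bundles, or decide that there is none, in time $(nm)^{\Oh(\sqrt n)}$.
If the free agents form $d\ge1$ classes, the time is $(nm)^{\Oh(\sqrt d)}$.
\end{theorem}

\section{Triangulating the Valuations}\label{sec:triangulate}

It remains to prove Theorem~\ref{thm:structure}.
Fix $A$, $p$ and $X$ as in its statement.
Let $B$ be the set of bundles used by $X$, so that $|B|\le8p$.
Call $z\in B$ \emph{best for} $w\in\R^3$ if $\ip{w}{z}\ge\ip{w}{x}$ for all $x\in B$.

\paragraph{The polytope.}
Choose any $b\in B$, let $e_1,e_2,e_3$ be the standard basis, and put
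\[
K=\bigl\{w\in\R^3:\ \ip{w}{x-b+e}\le1\ \text{ for all }x\in B\text{ and }e\in\{\pm e_1,\pm e_2,\pm e_3\}\bigr\}.
\]
The inequalities with $x=b$ give $K\subseteq[-1,1]^3$, and the origin satisfies all the inequalities strictly.
So $K$ is a three-dimensional polytope with the origin in its interior.
Its boundary $\partial K$ is a topological sphere, and the radial projection $\R^3\setminus\{0\}\to\partial K$ is continuous.
For a class $c\in A$ with nonzero valuations, let $q_c$ be the common projection of these valuations.
Distinct classes have distinct points $q_c$.

\begin{lemma}\label{lem:triangulation}
There is a triangulation of $\partial K$ with straight edges and at most $97p$ vertices such that:
\begin{enumerate}
\item[(a)] every $q_c$ is a vertex;
\item[(b)] every vertex is a positive multiple of a vector in $W$;
\item[(c)] for every edge $ww'$, some $z\in B$ is best for both $w$ and $w'$.
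\end{enumerate}
\end{lemma}

\begin{proof}
The polytope $K$ has $f\le6|B|\le48p$ facets, and so, by Euler's formula, at most $2f-4<96p$ vertices.
Triangulate each facet by diagonals.
Then insert, one at a time, the points $q_c$ that are not yet vertices, joining each to the corners of the one or two triangles that contain it.
The result has at most $97p$ vertices and satisfies~(a).

Each $q_c$ is a positive multiple of some $v_i$.
At a vertex of $K$, three defining inequalities with linearly independent vectors $x-b+e$ are tight.
These vectors have integer entries of absolute value at most $m+1$, so the vertex is in $W$.
This proves~(b).

Every edge $ww'$ lies in a facet of $K$.
So one defining inequality, say the one for $z\in B$ and $e$, is tight at both $w$ and $w'$.
For each $x\in B$ we get
\[
\ip{w}{x-b+e}\le1=\ip{w}{z-b+e},
\]
that is, $\ip{w}{x}\le\ip{w}{z}$.
The same holds for $w'$, which proves~(c).
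\end{proof}

\section{Dividing the Classes}\label{sec:divide}

We use the cycle separator theorem in its vertex-weighted form.

\begin{theorem}[Miller~\cite{Miller}]\label{thm:miller}
Let a triangulation of the sphere have $\nu$ vertices, carrying nonnegative weights that sum to $1$.
Then it has a simple cycle with at most $\sqrt{8\nu}$ vertices such that each of the two open regions bounded by the cycle contains weight at most $2/3$.
\end{theorem}

\paragraph{The partition.}
Apply Theorem~\ref{thm:miller} to the triangulation of Lemma~\ref{lem:triangulation}, with equal weights on the points $q_c$ and weight zero elsewhere.
There is at least one such point because $p\ge2$.
We obtain a cycle $\Gamma$ of length $\ell\le\sqrt{8\cdot97p}<28\sqrt p$.
Let $L$ and $R$ be the sets of classes whose points lie in the two regions of $\partial K\setminus\Gamma$.
Then $|L|,|R|\le2p/3$, which is property~\ref{it:balance}.
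Let $S$ consist of the remaining classes: those whose points are vertices of $\Gamma$, and the class with zero valuation if it belongs to $A$.

\paragraph{The guards.}
For each edge $ww'$ of $\Gamma$, choose $z$ as in Lemma~\ref{lem:triangulation}(c) and put both $(w,z)$ and $(w',z)$ into $G$.
By Lemma~\ref{lem:triangulation}(b), these pairs are guards after a positive rescaling of their valuations.
We leave the rescaling implicit, since it does not affect compatibility.

We have $|S|\le\ell+1\le 2\ell$ and $|G|\le2\ell$, which gives property~\ref{it:size}.
No guard envies an agent of $X$, because each guard holds a bundle that is best for it.
No agent of $X$ envies a guard, because the guards hold bundles from $B$ and $X$ is EF.
This is property~\ref{it:compatible}.

\section{Merging the Two Sides}\label{sec:merge}

\paragraph{Setup.}
To prove property~\ref{it:merge}, take classes $c\in L$ and $c'\in R$.
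After rescaling, their agents have valuations $u=q_c$ and $v=q_{c'}$.
Let $x$ and $y$ be \emph{any} bundles such that $(u,x)$ and $(v,y)$ are compatible with $G$.
We must show that these two pairs are compatible with each other.

\paragraph{Main argument.}
There are an edge $ww'$ of $\Gamma$ and numbers $\alpha,\beta>0$ and $\lambda,\mu\ge0$ such that
\begin{equation}\label{eq:cross}
\alpha u+\beta v=\lambda w+\mu w'.
\end{equation}
Indeed, if the segment from $u$ to $v$ contains the origin, we may take any edge and $\lambda=\mu=0$.
Otherwise its radial projection is a path in $\partial K$ from one region of $\partial K\setminus\Gamma$ to the other.
So some interior point of the segment projects onto an edge of $\Gamma$, which gives~\eqref{eq:cross}.

Let $(w,z)$ and $(w',z)$ be the guards of this edge.
Taking the inner product of~\eqref{eq:cross} with $z-y$ and rearranging, we get
\[
\alpha\ip{u}{x-y}
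=\alpha\ip{u}{x-z}+\beta\ip{v}{y-z}+\lambda\ip{w}{z-y}+\mu\ip{w'}{z-y}.
\]
The first two terms on the right are nonnegative because neither agent envies the guards.
The last two are nonnegative because neither guard envies $y$.
Hence $\ip{u}{x-y}\ge0$.
Exchanging $(u,x,\alpha)$ with $(v,y,\beta)$ gives $\ip{v}{y-x}\ge0$.
This proves property~\ref{it:merge}, and with it Theorems~\ref{thm:structure} and~\ref{thm:algorithm}.\qed

\section{Conclusion}

The $(nm)^{\Oh(\sqrt n)}$ bound for three item types follows from a generic recursion on connected components, once the algorithm is allowed to guess fictitious agents as well as real ones.
The same recursion handles fixed agents, valuations of any sign, and repeated or zero valuations.

\paragraph{Open problems.}
Dementiev, Pribytkov and Sagunov~\cite{DPS} ask whether the exponent $\sqrt n$ is optimal, and whether there are subexponential algorithms for every fixed number $t$ of types.
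We do not settle either question.
Lemma~\ref{lem:eight}, with $2^t$ bundles in place of eight, and the merging identity hold in every dimension.
The steps that need $t=3$ are the linear size of the triangulation and the use of Miller's theorem.

\end{document}
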